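# The Word Problem for Combinators of Order Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The word problem for proper combinators is decidable at order one and undecidable at order three. Statman conjectured that it is decidable at order two. The question dates from 1989 and is Problem 7 of the TLCA list and Problem 96 of the RTA list.

We refute the conjecture using only two combinators: $\mathsf K$ and one further proper combinator $\mathsf A$ of order two. Their word problem is $\Sigma^0_1$-complete, and is even computably isomorphic to that of $\mathsf S$ and $\mathsf K$. The proof adapts the atomic reductions of Westerbaan et al. from simple types to untyped combinators.

## 1. Combinators of small order

A *proper combinator* of *order* $n$ is a constant $X$ with a rule
$$X\,x_1\cdots x_n\ \to\ P,$$
where $P$ is built from $x_1,\dots,x_n$ by application alone. It stands for the λ-term $\lambda x_1\cdots x_n.\,P$. The *word problem* for a set of such combinators asks whether two applicative combinations of its members are βη-equal.

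The following cases show how the answer depends on the order.

$$
\begin{array}{lll}
\mathsf I\,x\to x,\quad \omega\,x\to xx,\quad\dots & \text{order }1 & \text{decidable (see [TLCA]);}\\
\mathsf L\,x\,y\to x(yy) & \text{order }2 & \text{decidable [Sta89];}\\
\mathsf K\,x\,y\to x,\quad \mathsf S\,x\,y\,z\to xz(yz) & \text{orders }2,3 & \text{undecidable (Church, see [Bar84]).}
\end{array}
$$

The undecidability in the last line comes from combinatory completeness. That argument is unavailable at lower orders, since every basis of proper combinators has a member of order at least three [Leg88].

Statman [Sta89] asked whether the word problem for all proper combinators of order less than three is decidable. In [Sta00] he proved decidability for all co-compositors together with finitely many instances of compositors, and he conjectured a positive answer in general [TLCA, Problem 7]; see also [RTA, Problem 96].

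We show that the answer is negative. The construction is explicit and is verified by direct reduction. The few facts we need about λ-calculus and computability are stated where they are used.

### 1.1. Undecidability Theorem

We first fix the systems to be considered.

**Definition 1.1.**

1. A **term** is an applicative combination of variables and two constants $\mathsf K$ and $\mathsf A$. The set of closed terms is $\mathcal T$.
2. A **body** is an applicative combination $B$ of the variables $x$ and $y$.
3. A body $B$ determines the rules
$$\mathsf K\,x\,y\ \to\ x,\qquad\qquad \mathsf A\,x\,y\ \to\ y\,B\,x .$$
Thus $\mathsf K$ and $\mathsf A$ are both proper of order two. The congruence generated by the rules is **weak equality**, written $=_w$.
4. Reading $\mathsf K$ as $\lambda xy.\,x$ and $\mathsf A$ as $\lambda xy.\,yBx$ gives the equalities $=_\beta$ and $=_{\beta\eta}$ on terms. Both contain $=_w$.

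**Theorem 1.2 (Undecidability).** *There is a body $B$ for which the following hold.*

1. *For each of the equalities $=_w$, $=_\beta$ and $=_{\beta\eta}$, the set of $M\in\mathcal T$ equal to $\mathsf K$ is $\Sigma^0_1$-complete.*
2. *Any two non-empty subsets of $\mathcal T$ that are closed under $=_w$ are recursively inseparable. In particular, equality between members of $\mathcal T$ is undecidable in every consistent λ-theory.*
3. *There is a computable bijection $h$ from the closed combinations of $\mathsf S$ and $\mathsf K$ onto $\mathcal T$ such that*
$$M=_{\beta\eta}N\iff h(M)=_{\beta\eta}h(N).$$

Part 1 already refutes the conjecture. It shows that two is the least order at which the word problem is undecidable.

Subsection 1.2 explains the obstacle and the idea that removes it. Subsection 1.3 derives Theorem 1.2 from a representation theorem for computable functions. After some notation in Section 2, we construct recursive definitions in Section 3, and use them to prove the representation theorem in Section 4.

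### 1.2. Syntactic structure of normal forms

The observations in this subsection motivate the construction. The proofs do not depend on them.

**Observation 1.3.** Suppose all combinators have order two. In a closed weak normal form no combinator has more than one argument, so such a form is a *string*
$$X_1(X_2(\cdots(X_{n-1}X_n)\cdots)).$$
Only the last letter of a string occurs without an argument.

**Observation 1.4.** The right-hand side of a proper rule contains no constants. Every subroutine that the rule calls and every constructor that it applies must be extracted from its arguments. At order three one can pass a tuple containing them all. At order two, the normal arguments of a rule are two strings, which offer just two last letters.

We therefore need two constants to do the work of arbitrarily many. A similar task arises in the proof of Statman's Hierarchy Theorem by Westerbaan, Westerbaan, Kuyper, Tankink, Viehoff and Barendregt [WWK+17], where the inhabitants of small types are strings too. They call a substitution $\varrho$ an *atomic reduction* if its terms behave like distinct variables:
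$$
\varrho_a\,\vec M=_{\beta\eta}\varrho_b\,\vec N\quad\Longrightarrow\quad a=b\ \text{ and }\ \vec M=_{\beta\eta}\vec N. \tag{1}
$$
They then show that two unary terms of this kind suffice to merge any finite number of encodings into one [WWK+17, §§4.2–4.3].

We encode all the function symbols and constructors of a program atomically, as strings in $\mathsf K$ and $\mathsf A$. We need more than (1), because the *combinators themselves* have to recover the symbol and its argument. Our encoding permits this using $\mathsf K$ as the only constant.

In a call $\mathsf A\,M\,\mathsf K$, the second argument then supplies everything needed to read $M$. The first argument is a string whose last letter is $\mathsf A$, and this supplies what is needed to make further calls.

### 1.3. Structure of the proof

Most of the work goes into the following statement, proved later as Theorem 4.5. Here $\bar n\in\mathcal T$ is a numeral computable from $n$, and $\twoheadrightarrow$ is reduction by the two rules.

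> **Representation.** There is a body $B$ with the following property. For every partial computable $\varphi\colon\mathbb N\rightharpoonup\mathcal T$ there is a term $F(z)$, with $z$ as its only variable, such that $F(\bar n)\twoheadrightarrow\varphi(n)$ if $\varphi(n)$ is defined, and $F(\bar n)$ has no head normal form otherwise.

For part 3 of Theorem 1.2 we also use two published results. An equivalence relation $\sim$ on $\mathbb N$ is *precomplete* if for every partial computable $\psi$ there is a total computable $g$ with $g(n)\sim\psi(n)$ whenever $\psi(n)$ is defined.

- **(a)** Under an effective bijective numbering, βη-equality of closed combinations of $\mathsf S$ and $\mathsf K$ is precomplete. This follows from Kleene's enumerator; see [Vis80].
- **(b)** Let $\sim$ and $\approx$ be computably enumerable precomplete equivalence relations, each with at least two classes. Then there is a computable permutation $h$ of $\mathbb N$ with $m\sim n\iff h(m)\approx h(n)$ [Lac87].

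*Proof of Theorem 1.2.* Take $B$ from the Representation statement.

*Part 1.* All three equalities are computably enumerable. Let $H\subseteq\mathbb N$ be computably enumerable. Put $\varphi(n)=\mathsf K$ for $n\in H$, leave $\varphi$ undefined elsewhere, and let $F$ represent $\varphi$.

If $n\in H$, then $F(\bar n)=_w\mathsf K$. If $n\notin H$, then $F(\bar n)$ has no head normal form, and hence no β-normal form. A λ-term has a βη-normal form if and only if it has a β-normal form [Bar84, §15.1], so $F(\bar n)\neq_{\beta\eta}\mathsf K$. Thus $n\mapsto F(\bar n)$ reduces $H$ to each of the three sets.

*Part 2.* Let $\mathcal X_0,\mathcal X_1\subseteq\mathcal T$ be closed under $=_w$, and pick $M_i\in\mathcal X_i$. Let $H_0,H_1$ be disjoint, computably enumerable and recursively inseparable. Put $\varphi(n)=M_i$ for $n\in H_i$, and let $F$ represent $\varphi$. Then $n\in H_i$ implies $F(\bar n)\in\mathcal X_i$. A decidable set separating $\mathcal X_0$ from $\mathcal X_1$ would therefore give one separating $H_0$ from $H_1$.

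No consistent λ-theory equates $\mathsf K$ and $\mathsf{KK}$, since applying both to variables $u,v$ would give $u=\mathsf Kv$. The classes of these two terms in $\mathcal T$ are thus disjoint. They are also inseparable, so neither is decidable.

*Part 3.* Identify $\mathcal T$ with $\mathbb N$ by an effective bijection. The relation $=_{\beta\eta}$ on $\mathcal T$ is computably enumerable and has at least two classes. It is precomplete: if $F$ represents $\psi$, take $g(n)=F(\bar n)$. Now apply (a) and (b). ∎

## 2. Reductions and abbreviations

The body $B$ will be chosen last, so we must keep track of what depends on it. The set of terms does not, since $\mathsf A$ is just a symbol. Reduction and the equalities do.

**Definition 2.1.**

1. We write $M\to N$ if $N$ arises from $M$ by one application of a rule to a subterm, and $\twoheadrightarrow$ for the reflexive transitive closure. The step is a **root step** if that subterm is $M$ itself.
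2. We write $B[M,N]$ for the simultaneous substitution $B[x:=M,\,y:=N]$.
3. We put $\mathsf K^{(0)}M\triangleq M$ and $\mathsf K^{(j+1)}M\triangleq\mathsf K(\mathsf K^{(j)}M)$. The same superscript denotes iteration of other operations on terms.

Syntactic identity is written $\equiv$. Expressions such as $\mathrm{succ}(M)$ below are abbreviations for terms. They do not introduce new constants.

**Lemma 2.2.** *For every body $B$ and all terms $M,N,N_1,\dots,N_j$,*
$$
\begin{aligned}
(\mathsf K^{(j)}M)\,N_1\cdots N_j\ &\twoheadrightarrow\ M, &\qquad&(2)\\
\mathsf A\,M\,(\mathsf KN)\ &\twoheadrightarrow\ N\,M, &&(3)\\
\mathsf A\,M\,\mathsf K\ &\twoheadrightarrow\ B[M,\mathsf K]. &&(4)
\end{aligned}
$$
*The reduction in (4) consists of two root steps.*

*Proof.* Statement (2) follows by induction on $j$. For the other two,
$$
\begin{aligned}
\mathsf A\,M\,(\mathsf KN)\ &\to\ \mathsf K\,N\,B[M,\mathsf KN]\,M\ \to\ N\,M,\\
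\mathsf A\,M\,\mathsf K\ &\to\ \mathsf K\,B[M,\mathsf K]\,M\ \to\ B[M,\mathsf K].
\end{aligned}
$$
∎

So $\mathsf A$ has two uses. In (3) it stores $M$ and its body is discarded. In (4) it runs its body on $M$.

**Lemma 2.3.** *If a closed term has a reduction sequence with infinitely many root steps, then as a λ-term it has no head normal form.*

*Proof.* Each step translates into two β-steps, and each root step into two head steps. By the quasi-head reduction theorem (see [Tak95]), a λ-term with a head normal form has no β-reduction sequence containing infinitely many head steps. ∎

## 3. Calculus of tags

The results of Subsections 3.1 and 3.2 hold for *every* body $B$. This allows us to use them in Subsection 3.3 to construct one.

### 3.1. Atomic tags

**Definition 3.1.** For $j,k\in\mathbb N$ define
$$
\begin{aligned}
\langle j,M\rangle\ &\triangleq\ \mathsf K^{(j)}(\mathsf A\,M),\\
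\mathrm{arg}_j(M)\ &\triangleq\ M\,\underbrace{\mathsf K\cdots\mathsf K}_{j\text{ arguments}}\,(\mathsf{KK})\,\mathsf K,\\
\mathrm{case}_k(M;\,N_0,\dots,N_k)\ &\triangleq\ M\,C_0\cdots C_k,\qquad\text{where }C_i\triangleq\mathsf K^{(k-i+2)}N_i .
\end{aligned}
$$
We call $j$ the **tag** of $\langle j,M\rangle$.

Note that $\mathrm{arg}_j$ and $\mathrm{case}_k$ introduce no occurrence of $\mathsf A$.

**Lemma 3.2 (Reading back).** *For all terms $M,N_0,\dots,N_k$ and all $j\le k$,*

1. $\mathrm{arg}_j(\langle j,M\rangle)\twoheadrightarrow M$;
2. $\mathrm{case}_k(\langle j,M\rangle;\,N_0,\dots,N_k)\twoheadrightarrow N_j$.

*Proof.* For part 1, by (2) and (3),
$$\mathrm{arg}_j(\langle j,M\rangle)\ \twoheadrightarrow\ \mathsf A\,M\,(\mathsf{KK})\,\mathsf K\ \twoheadrightarrow\ \mathsf K\,M\,\mathsf K\ \to\ M .$$
For part 2,
$$
\begin{aligned}
\langle j,M\rangle\,C_0\cdots C_k\ &\twoheadrightarrow\ \mathsf A\,M\,C_j\,C_{j+1}\cdots C_k &&\text{by (2)}\\
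&\twoheadrightarrow\ (\mathsf K^{(k-j+1)}N_j)\,M\,C_{j+1}\cdots C_k &\quad&\text{by (3)}\\
&\twoheadrightarrow\ N_j &&\text{by (2).}
\end{aligned}
$$
The last step applies because $M,C_{j+1},\dots,C_k$ are exactly $k-j+1$ arguments. ∎

In particular, the tags satisfy condition (1).

**Corollary 3.3.** *If $\langle i,M\rangle=_{\beta\eta}\langle j,N\rangle$, then $i=j$ and $M=_{\beta\eta}N$.*

*Proof.* If $i\ne j$, apply $\mathrm{case}_k$ to both sides with $k\geq i,j$, taking $\mathsf K$ as branch $i$ and $\mathsf{KK}$ as branch $j$. This yields $\mathsf K=_{\beta\eta}\mathsf{KK}$, which is false. So $i=j$, and applying $\mathrm{arg}_j$ gives $M=_{\beta\eta}N$. ∎

### 3.2. Numerals

**Definition 3.4.** Put
$$\mathrm{succ}(M)\triangleq\langle0,\mathsf KM\rangle\equiv\mathsf A(\mathsf KM),\qquad\quad \mathrm{pred}(M)\triangleq\mathrm{arg}_0(M)\,\mathsf K .$$
The **numerals** are
$$\bar0\triangleq\langle1,\mathsf A\rangle\equiv\mathsf K(\mathsf{AA}),\qquad\quad\overline{n+1}\triangleq\mathrm{succ}(\bar n).$$
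To branch on a numeral, define $\mathrm{sw}_0(M;\,;N)\triangleq N$ and
$$\mathrm{sw}_{d+1}(M;\,N_0,\dots,N_d;\,N)\ \triangleq\ \mathrm{case}_1\bigl(M;\ \mathrm{sw}_d(\mathrm{pred}(M);\,N_1,\dots,N_d;\,N),\ N_0\bigr).$$

**Lemma 3.5.** *For all $n$ and $d$,*

1. $\mathrm{pred}(\overline{n+1})\twoheadrightarrow\bar n$;
2. $\mathrm{sw}_d(\bar n;\,N_0,\dots,N_{d-1};\,N)$ *reduces to $N_n$ if $n<d$, and to $N$ otherwise.*

*Proof.* By Lemma 3.2(1), $\mathrm{pred}(\overline{n+1})\twoheadrightarrow\mathsf K\,\bar n\,\mathsf K\to\bar n$.

For part 2 use induction on $d$, the case $d=0$ being immediate. The numeral $\bar0$ has tag $1$, so Lemma 3.2(2) selects $N_0$. A positive numeral has tag $0$, so the other branch is selected. Part 1 and the induction hypothesis then apply. ∎

The last letter of every numeral is $\mathsf A$, but it lies arbitrarily deep. We cannot fetch it by a recursive call, since making a call already requires $\mathsf A$. Instead we let two copies of the numeral remove each other's letters.

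**Lemma 3.6.** *Let $\mathrm{last}(M)\triangleq\mathrm{arg}_0\bigl(M\,(\mathsf KM)\bigr)$. Then $\mathrm{last}(\bar n)\twoheadrightarrow\mathsf A$ for every $n$.*

*Proof.* By (3), for every term $N$,
$$\overline{n+1}\,(\mathsf KN)\ \equiv\ \mathsf A\,(\mathsf K\bar n)\,(\mathsf KN)\ \twoheadrightarrow\ N\,(\mathsf K\bar n).$$
Using this first with $N\equiv\overline{n+1}$ and then with $N\equiv\bar n$, we get
$$\overline{n+1}\,(\mathsf K\,\overline{n+1})\ \twoheadrightarrow\ \overline{n+1}\,(\mathsf K\bar n)\ \twoheadrightarrow\ \bar n\,(\mathsf K\bar n).$$
Hence, by induction,
$$\bar n\,(\mathsf K\bar n)\ \twoheadrightarrow\ \bar0\,(\mathsf K\bar0)\ \equiv\ \mathsf K\,(\mathsf{AA})\,(\mathsf K\bar0)\ \to\ \mathsf{AA}\ \equiv\ \langle0,\mathsf A\rangle .$$
Lemma 3.2(1) finishes the proof. ∎

Like $\mathrm{arg}_j$ and $\mathrm{case}_k$, the operation $\mathrm{last}$ introduces no constant other than $\mathsf K$.

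### 3.3. Recursive definitions

**Definition 3.7.**

1. For $q\in\mathbb N$, the $q$-th **call** on $M$ is the term
$$f_q(M)\ \triangleq\ \mathsf A\,\langle q,M\rangle\,\mathsf K .$$
2. A **program** is a list of terms $E_0,\dots,E_k$ containing no variable other than $z$. We display its members as **equations** $f_q(z)\Rightarrow E_q$.

The terms $E_q$ may contain both constants. In particular they may contain numerals and calls, so the equations can be mutually recursive.

**Theorem 3.8.** *For every program $E_0,\dots,E_k$ there is a body $B$ such that*
$$f_q(\bar n)\ \twoheadrightarrow\ E_q[z:=\bar n]\qquad(q\le k,\ n\in\mathbb N),$$
*by a reduction that begins with a root step.*

*Proof.* We eliminate first $\mathsf A$ and then $\mathsf K$.

Put $V_q\triangleq\mathrm{arg}_q(x)$. Obtain $E'_q$ from $E_q$ by simultaneously replacing each $z$ by $V_q$ and each $\mathsf A$ by $\mathrm{last}(V_q)$. Define
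$$D\ \triangleq\ \mathrm{case}_k(x;\,E'_0,\dots,E'_k).$$
The term $D$ is built from $x$ and $\mathsf K$ only. Let $B$ be the result of replacing each $\mathsf K$ in $D$ by $y$. Then $B$ is a body, and
$$B[M,\mathsf K]\ \equiv\ D[x:=M]\qquad\text{for every }M.$$

Let $M\triangleq\langle q,\bar n\rangle$. By (4), which begins with a root step, and Lemma 3.2(2),
$$f_q(\bar n)\ \equiv\ \mathsf A\,M\,\mathsf K\ \twoheadrightarrow\ D[x:=M]\ \twoheadrightarrow\ E'_q[x:=M].$$
By Lemma 3.2(1) and Lemma 3.6,
$$V_q[x:=M]\ \twoheadrightarrow\ \bar n,\qquad\qquad \mathrm{last}(V_q)[x:=M]\ \twoheadrightarrow\ \mathrm{last}(\bar n)\ \twoheadrightarrow\ \mathsf A .$$
Perform these reductions at the positions where $E_q$ has $z$ and $\mathsf A$, respectively. This gives $E'_q[x:=M]\twoheadrightarrow E_q[z:=\bar n]$. ∎

**Example 3.9.** For the single equation $f_0(z)\Rightarrow\mathsf A$ the construction gives
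$$B\ \equiv\ x\,\Bigl(y\,\bigl(y\,(V\,(yV)\,(yy)\,y)\bigr)\Bigr),\qquad\text{where }V\equiv x\,(yy)\,y .$$
With this body, $\mathsf A\,(\mathsf A\bar n)\,\mathsf K\twoheadrightarrow\mathsf A$ for all $n$.

## 4. Representation of computable functions

It remains to prove the Representation statement of Subsection 1.3. We do so by applying Theorem 3.8 to one finite program.

Let $\pi\colon\mathbb N^2\to\mathbb N$ be the Cantor pairing. Define a bijection $\#\colon\mathcal T\to\mathbb N$ by
$$\#\mathsf K=0,\qquad\#\mathsf A=1,\qquad\#(MN)=2+\pi(\#M,\#N).$$
Fix total computable functions $l,r$ and a partial computable function $u$ such that
$$l(\#(MN))=\#M,\qquad r(\#(MN))=\#N,\qquad u\bigl(2^e(2n+1)\bigr)\simeq\psi_e(n),$$
where $\psi_0,\psi_1,\dots$ is a standard enumeration of the partial computable functions. None of these choices depends on a body.

A *register machine* has finitely many registers $R_1,\dots,R_m$ and finitely many numbered instructions of three kinds:

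- increment $R_i$ and go to $s'$;
- if $R_i>0$, decrement it and go to $s'$, and otherwise go to $s''$;
- halt.

Every partial computable $\psi$ is computed by such a machine in the following sense [Min67]. Started at instruction $0$ with $R_1=n$ and all other registers zero, the machine halts if and only if $\psi(n)$ is defined. It then has $R_1=\psi(n)$ and all other registers zero.

Fix machines for $l$, $r$ and $u$, each with the same number $m\geq1$ of registers. Let $p_1=2,p_2,\dots,p_m$ be the first $m$ primes.

**Convention 4.1.** Our program consists of all the equations displayed in Subsections 4.1–4.3. The names on their left-hand sides stand for distinct calls $f_0,\dots,f_k$. From now on $B$ is the body that Theorem 3.8 provides for this program.

### 4.1. Ad arithmetic

For $d\in\{p_1,\dots,p_m\}$ the program contains
$$
\begin{aligned}
\mathrm{mul}_d(z)\ &\Rightarrow\ \mathrm{sw}_1\bigl(z;\ \bar0;\ \mathrm{succ}^{(d)}(\mathrm{mul}_d(\mathrm{pred}(z)))\bigr),\\
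\mathrm{div}_d(z)\ &\Rightarrow\ \mathrm{sw}_d\bigl(z;\ \bar0,\dots,\bar0;\ \mathrm{succ}(\mathrm{div}_d(\mathrm{pred}^{(d)}(z)))\bigr),\\
\mathrm{rem}_d(z)\ &\Rightarrow\ \mathrm{sw}_d\bigl(z;\ \bar0,\bar1,\dots,\overline{d-1};\ \mathrm{rem}_d(\mathrm{pred}^{(d)}(z))\bigr).
\end{aligned}
$$
It also contains
$$
\begin{aligned}
\exp(z)\ &\Rightarrow\ \mathrm{sw}_1\bigl(z;\ \bar1;\ \mathrm{mul}_2(\exp(\mathrm{pred}(z)))\bigr),\\
\log(z)\ &\Rightarrow\ \mathrm{sw}_2\bigl(z;\ \bar0,\bar0;\ \mathrm{succ}(\log(\mathrm{div}_2(z)))\bigr).
\end{aligned}
$$

**Lemma 4.2.** *For all $n$ and all $d\in\{p_1,\dots,p_m\}$,*
$$\mathrm{mul}_d(\bar n)\twoheadrightarrow\overline{dn},\qquad \mathrm{div}_d(\bar n)\twoheadrightarrow\overline{\lfloor n/d\rfloor},\qquad \mathrm{rem}_d(\bar n)\twoheadrightarrow\overline{n\bmod d},$$
$$\exp(\bar n)\twoheadrightarrow\overline{2^n},\qquad\log(\overline{2^n})\twoheadrightarrow\bar n .$$

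*Proof.* We prove the five claims in the order given, each by induction on $n$. Theorem 3.8 unfolds the call, and Lemma 3.5(2) selects a branch. In the base cases this branch is the required numeral. In the other cases, Lemma 3.5(1) and the earlier claims give
$$
\begin{aligned}
\mathrm{mul}_d(\overline{n+1})&\twoheadrightarrow\mathrm{succ}^{(d)}(\mathrm{mul}_d(\bar n)), &\qquad \exp(\overline{n+1})&\twoheadrightarrow\mathrm{mul}_2(\exp(\bar n)),\\
\mathrm{div}_d(\overline{n+d})&\twoheadrightarrow\mathrm{succ}(\mathrm{div}_d(\bar n)), & \log(\overline{2^{n+1}})&\twoheadrightarrow\mathrm{succ}(\log(\overline{2^n})),\\
\mathrm{rem}_d(\overline{n+d})&\twoheadrightarrow\mathrm{rem}_d(\bar n).
\end{aligned}
$$
Now apply the induction hypothesis and, for $\exp$, the claim for $\mathrm{mul}_2$. ∎

### 4.2. Ad register machines

We code the contents of the registers by the positive integer $c=p_1^{R_1}\cdots p_m^{R_m}$. The result of each machine is passed to one of the terms
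$$G_l(z)\triangleq z,\qquad G_r(z)\triangleq z,\qquad G_u(z)\triangleq\mathrm{eval}(z),$$
where $\mathrm{eval}$ is the call defined in Subsection 4.3.

For each $\psi\in\{l,r,u\}$ and each instruction $s$ of its machine, the program contains one equation, chosen according to the kind of instruction:
$$
\begin{aligned}
\mathrm{run}^\psi_s(z)\ &\Rightarrow\ \mathrm{run}^\psi_{s'}(\mathrm{mul}_{p_i}(z)) &&\text{(increment)},\\
\mathrm{run}^\psi_s(z)\ &\Rightarrow\ \mathrm{sw}_1\bigl(\mathrm{rem}_{p_i}(z);\ \mathrm{run}^\psi_{s'}(\mathrm{div}_{p_i}(z));\ \mathrm{run}^\psi_{s''}(z)\bigr) &\quad&\text{(test)},\\
\mathrm{run}^\psi_s(z)\ &\Rightarrow\ G_\psi(\log(z)) &&\text{(halt)}.
\end{aligned}
$$
Write $\mathrm{start}_\psi(M)\triangleq\mathrm{run}^\psi_0(\exp(M))$.

**Lemma 4.3.** *Let $\psi\in\{l,r,u\}$ and $n\in\mathbb N$.*

1. *If $\psi(n)$ is defined, then $\mathrm{start}_\psi(\bar n)\twoheadrightarrow G_\psi(\overline{\psi(n)})$.*
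2. *Otherwise $\mathrm{start}_\psi(\bar n)$ has a reduction sequence with infinitely many root steps.*

*Proof.* By Lemma 4.2, $\mathrm{start}_\psi(\bar n)\twoheadrightarrow\mathrm{run}^\psi_0(\overline{2^n})$, and $2^n$ codes the initial registers.

Suppose the machine moves in one step from instruction $s$ with code $c$ to instruction $t$ with code $c'$. Incrementing $R_i$ multiplies $c$ by $p_i$, and decrementing it divides $c$ by $p_i$. Moreover, $R_i>0$ if and only if $c\bmod p_i=0$. Hence Theorem 3.8, Lemma 4.2 and Lemma 3.5(2) give
$$\mathrm{run}^\psi_s(\bar c)\ \twoheadrightarrow\ \mathrm{run}^\psi_t(\overline{c'}),$$
by a reduction beginning with a root step.

If the machine runs forever, concatenating these reductions proves part 2. Otherwise it reaches a halting instruction $s$ with code $2^{\psi(n)}$, and
$$\mathrm{run}^\psi_s\bigl(\overline{2^{\psi(n)}}\bigr)\ \twoheadrightarrow\ G_\psi\bigl(\log(\overline{2^{\psi(n)}})\bigr)\ \twoheadrightarrow\ G_\psi\bigl(\overline{\psi(n)}\bigr).$$
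This proves part 1. ∎

### 4.3. Ad arbitrary terms

The last equation of the program turns a number into the term that it codes:
$$\mathrm{eval}(z)\ \Rightarrow\ \mathrm{sw}_2\Bigl(z;\ \mathsf K,\ \mathsf A;\ \bigl(\mathrm{eval}(\mathrm{start}_l(z))\bigr)\,\bigl(\mathrm{eval}(\mathrm{start}_r(z))\bigr)\Bigr).$$

**Lemma 4.4.** *For every $M\in\mathcal T$ we have $\mathrm{eval}(\overline{\#M})\twoheadrightarrow M$.*

*Proof.* Use induction on $M$. The constants have codes $0$ and $1$, so for them the claim follows from Theorem 3.8 and Lemma 3.5(2).

If $M\equiv PQ$, then $\#M\ge2$, so the last branch is selected. Lemma 4.3(1) for $l$ and $r$, followed by the induction hypothesis, gives
$$\mathrm{eval}(\overline{\#M})\ \twoheadrightarrow\ \bigl(\mathrm{eval}(\overline{\#P})\bigr)\,\bigl(\mathrm{eval}(\overline{\#Q})\bigr)\ \twoheadrightarrow\ PQ .$$
∎

**Theorem 4.5 (Representation).** *Let $B$ be the body of Convention 4.1. For every partial computable $\varphi\colon\mathbb N\rightharpoonup\mathcal T$ there is a term $F(z)$, with $z$ as its only variable, such that for all $n$:*

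1. *if $\varphi(n)$ is defined, then $F(\bar n)\twoheadrightarrow\varphi(n)$;*
2. *otherwise $F(\bar n)$ has no head normal form.*

*Proof.* Choose $e$ with $\psi_e(n)\simeq\#\varphi(n)$, and put
$$F(z)\ \triangleq\ \mathrm{start}_u\Bigl(\mathrm{mul}_2^{(e)}\bigl(\mathrm{succ}(\mathrm{mul}_2(z))\bigr)\Bigr).$$
By Lemma 4.2,
$$F(\bar n)\ \twoheadrightarrow\ \mathrm{start}_u\bigl(\overline{2^e(2n+1)}\bigr).$$
If $\varphi(n)$ is defined, this reduces to $\mathrm{eval}(\overline{\#\varphi(n)})$ by Lemma 4.3(1), and then to $\varphi(n)$ by Lemma 4.4. Otherwise apply Lemma 4.3(2) and Lemma 2.3. ∎

This supplies the statement used in Subsection 1.3 and completes the proof of Theorem 1.2.

## 5. Conclusion

Two proper combinators of order two have an undecidable word problem, so Statman's conjecture is false. Although they do not form a basis, their equality relation is that of full combinatory logic up to a computable bijection.

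### 5.1. Contributions

The closest earlier results known to us are Statman's decidability theorems for subsystems of order two [Sta89, Sta00]. The new step is Theorem 3.8, which compiles any finite system of recursion equations on numerals into a single proper rule of order two. It rests on the two uses of $\mathsf A$ in Lemma 2.2 and on the recovery of $\mathsf A$ from an arbitrary numeral in Lemma 3.6.

The idea of replacing many symbols by terms over two letters that behave like distinct variables comes from [WWK+17]. Since our terms are untyped, we use that method and prove the required properties afresh. Reading a tag by supplying erasing arguments is in the style of Böhm's separation technique and Scott's numerals.

The material after Theorem 3.8 follows classical lines. The coding of registers by prime powers is Minsky's [Min67], and $\mathrm{eval}$ is a version of Kleene's enumerator. Part 2 of Theorem 1.2 is the analogue of Scott's undecidability theorem (see [Bar84]), and part 3 rests on the results of Visser [Vis80] and Lachlan [Lac87].

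### 5.2. Outlook

The construction depends on erasure, because in (3) the body is discarded without being evaluated. It therefore does not settle the word problem for order-two combinators that use all their arguments. Nor does it settle whether a *single* proper combinator of order two can have an undecidable word problem. Finally, we have made no attempt to keep $B$ short, and it would be interesting to know how small it can be.
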